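\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\soft}[1]{\rho^{(soft)}_{#1}}

\begin{document}
\title[Thresholds for oscillations in the spectral density]{Sharp thresholds for oscillations\\ in the spectral density of $\beta$ ensembles}
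\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral density of the Gaussian $\beta$ ensemble is a single bell curve at $\beta=0$ and splits into $N$ peaks as $\beta\to\infty$. We determine where the oscillations begin. For $0<\beta\leq1$ the density decreases in $|x|$ for every $N$, and the same is true for every even potential whose derivative is non-negative and concave on the positive axis. For $\beta>1$ the origin is a strict local minimum when $N$ is even and a strict local maximum when $N$ is odd. Thus, for each even $N$, the density is unimodal if and only if $\beta\leq1$. The soft edge has a different threshold: the limiting density there is monotone if and only if $\beta\leq2$. The finite $N$ results rest on two dual correlation inequalities for the signs of the eigenvalues, conditioned on their absolute values. The signs are negatively correlated for $\beta\leq1$ and have alternating correlations for $\beta\geq1$.
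\end{abstract}

\maketitle

\section{Introduction}\label{s1}
A basic statistical quantity attached to the eigenvalue probability density function (PDF)
\begin{equation}\label{pdf}
\frac1{C_N}\prod_{l=1}^Nw(x_l)\prod_{1\leq j<k\leq N}|x_k-x_j|^\beta,\qquad\beta>0,
\end{equation}
is its spectral density. It is determined by an absolute moment of the characteristic polynomial,
\begin{equation}\label{dens}
\rho_{\beta,N}(x)=\frac{NC_{N-1}}{C_N}\,w(x)I_{\beta,N-1}(x),\qquad I_{\beta,n}(x):=\mean{\prod_{l=1}^n|x-x_l|^\beta},
\end{equation}
where the average is over \eqref{pdf} with $n$ eigenvalues. Our main case is the Gaussian weight $w(x)=e^{-x^2}$. With $\kappa:=\beta/2$, the change of variables
\begin{equation}\label{scale}
x\mapsto\sqrt\kappa\Big(\sqrt{2N}+\frac{x}{\sqrt2N^{1/6}}\Big)
\end{equation}
and the limit $N\to\infty$ then lead to the soft edge, or Airy$_\beta$, point process \cite{RRV11}. We denote its density by $\soft{\beta}$.

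Rahman and Forrester \cite{RF21} showed that for the classical weights and even $\beta$ the density satisfies a linear differential equation of order $\beta+1$, with a companion equation at $4/\beta$. In the Gaussian case, and at the soft edge, they gave these equations explicitly for $\beta=2/3,1,2,4,6$. Here we ask what the graph of the density looks like, and in particular whether it oscillates. We treat every real $\beta>0$.

A few cases are well understood. For $\beta=0$ the density is a Gaussian. For $\beta=2$ its derivative is proportional to $e^{-x^2}H_N(x)H_{N-1}(x)$, with $H_N$ the Hermite polynomial, so there are exactly $N$ peaks. As $\beta\to\infty$ it is approximated by a sum of $N$ well separated Gaussians \cite{DE05}. Large $N$ expansions including the oscillatory terms were obtained by Forrester, Frankel and Garoni for $\beta=1,4$ \cite{FFG06}, and by Desrosiers and Forrester for even $\beta$ \cite{DF06}. The leading oscillation has relative size $N^{-2/\beta}$ and frequency of order $N$ on the scale of the semi-circle. At the soft edge it has size $|x|^{1/2-3/\beta}$ and frequency of order $|x|^{1/2}$, and it is superposed on $\sqrt{|x|}/\pi$.

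Extrapolating these exponents to general $\beta$ suggests that the oscillation overcomes the curvature of the semi-circle when $\beta>1$, and the slope of the square root when $\beta>2$. This gives no information at fixed $N$ or fixed $x$. For general $\beta$, Baslingker, Krishnapur and Madiman \cite{BKM24} showed that each ordered eigenvalue has a log-concave density, both at finite $N$ and at the soft edge. The spectral density is the sum of these, and their log-concavity does not decide its shape. We show that both suggested thresholds are exact.

\subsection*{Outline and key results}
Section \ref{s2} establishes the correlation inequalities that we need. When $w$ is even and the absolute values of the eigenvalues are fixed, their signs form an Ising model with long range antiferromagnetic couplings. For $\beta\leq1$ any two signs are negatively correlated, in any external field (Proposition \ref{Pneg}). For $\beta\geq1$ the signs, multiplied alternately by $+1$ and $-1$ in order of modulus, have all of their joint moments non-negative (Proposition \ref{Palt}). Summation over the signs is known to produce exact factorisations at $\beta=2$ \cite{Fo06,EL15} and $\beta=1$ \cite{BL15}; the inequalities serve as a substitute at other $\beta$.

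Section \ref{s3} concerns finite $N$. Theorem \ref{Tuni} gives unimodality for $\beta\leq1$ and all $N$, for a class of weights that includes $e^{-|x|^p}$ with $1\leq p\leq2$. Theorem \ref{Tcentre} determines the sign of the curvature at the origin for $\beta>1$. Together they show that, in the Gaussian case and for each even $N$,
\begin{equation}\label{main1}
\rho_{\beta,N}\text{ is unimodal}\quad\Longleftrightarrow\quad\beta\leq1.
\end{equation}

Section \ref{s4} concerns the soft edge. Theorems \ref{Tmono} and \ref{Tosc} show that
\begin{equation}\label{main2}
\soft{\beta}\text{ is non-increasing on }\R\quad\Longleftrightarrow\quad\beta\leq2.
\end{equation}
For $\beta>2$ the failure occurs on every half-line $(-\infty,-R]$. Both monotonicity statements apply to the $\beta=2/3$ densities characterised in \cite{RF21} by seventh-order equations.

\section{Correlation Inequalities}\label{s2}
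All inequalities of this section come from one statement about zeros of polynomials, Proposition \ref{PLY}. It is analogous to the Lee--Yang theorem for plane rotators \cite{DN75,LS81}. The Lee--Yang property for the planar free field was investigated by Newman and Wu \cite{NW19}, who showed that it fails in a certain parameter range. The passage from zero-free half-planes to negative correlations belongs to the theory of stable polynomials \cite{BBL09}. The weaker Lorentzian property has recently been applied to $\beta$ ensembles with $\beta\leq2$ by Zhang \cite{Zh26}.

\subsection{A Lee--Yang theorem for conductors}
A \emph{system of conductors} is a family $C=(C_1,\dots,C_n)$, $n\geq2$, of disjoint closed discs or non-degenerate segments on the Riemann sphere. For $t\in\R^n$ let $u_t$ be harmonic on the complement $\Omega$ of the conductors and equal to $t_k$ on $C_k$. Define
\begin{equation}\label{DE}
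D_C(t)=\frac1{2\pi}\int_\Omega|\nabla u_t|^2,\qquad E_C(q)=\sup_t\big(2q\cdot t-D_C(t)\big),
\end{equation}
the latter on the space of neutral charges, $\sum q_k=0$. Both forms are conformally invariant. Write $\mathcal I(\mu,\nu)=-\iint\log|x-y|\dd\mu(x)\dd\nu(y)$ and $\mathcal I(\nu)=\mathcal I(\nu,\nu)$. For bounded conductors, Thomson's principle says that $E_C(q)$ is the minimum of $\mathcal I(\nu)$ over charge distributions having total charge $q_k$ on $C_k$.

If the conductors shrink to distinct points $x_k\in\mathbb C$, then
\begin{equation}\label{small}
E_C(q)=\sum_kq_k^2\log\frac1{\capa C_k}-\sum_{k\neq l}q_kq_l\log|x_k-x_l|+{\rm o}(|q|^2),
\end{equation}
where $\capa$ is the logarithmic capacity. Indeed, write the charge on $C_k$ as $q_k$ times its equilibrium measure plus a neutral part $\xi_k$. The self-energy is $-q_k^2\log\capa C_k+\mathcal I(\xi_k)$, and the mutual energies involving the neutral parts total ${\rm o}(|q|^2+\sum_k\mathcal I(\xi_k))$.

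Now take an even number $m$ of spins $\sigma_j=\pm1$, and attach spin $j$ to a conductor $k(j)$. Put $q_k(\sigma)=\frac12\sum_{j:\,k(j)=k}\sigma_j$. Call a quadratic form $E$ on the neutral charges \emph{stable} if, for every such choice, the polynomial
\begin{equation}\label{P}
P(z)=\sum_{\sigma:\,\sum\sigma_j=0}e^{-E(q(\sigma))}\prod_{j:\,\sigma_j=1}z_j
\end{equation}
is non-zero whenever all $\Re z_j>0$. Since $P$ is homogeneous, the right half-plane may equivalently be replaced by the upper half-plane. Stability passes to limits, by Hurwitz's theorem. It also passes to the restriction of $E$ obtained by setting some of the $q_k$ to zero.

\begin{proposition}\label{PLY}
For every system of conductors $C$ and every $\varepsilon\geq1$, the form $E_C/\varepsilon$ is stable.
\end{proposition}

By Koebe's theorem, $\Omega$ is conformally equivalent to a domain bounded by circles, so we may assume that the conductors are discs. The proposition then follows from the next two lemmas. In the first, a conductor is realised by a dense $\beta=2$ gas on its boundary.

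\begin{lemma}\label{Ldisc}
If the conductors are discs, then $E_C$ is stable.
\end{lemma}
\begin{proof}
After a M\"obius transformation the discs are bounded, with centres $c_k$ and radii $r_k$. Let $\omega_k$ be the uniform probability measure on $\partial C_k$, and let $m_k$ be the number of spins attached to $C_k$. For a positive integer $M$, put $B_k=M+m_k/2$ and $L=nM+m/2$, and define
\[
Q(w)=\det\Big[\sum_{k=1}^nw_kr_k\int x^i\bar x^j\prod_{l=1}^n|x-c_l|^{-2B_l}\dd\omega_k(x)\Big]_{i,j=0}^{L-1}.
\]
When all $\Re w_k>0$ the matrix has positive definite Hermitian part, so $Q(w)\neq0$.

By Andr\'eief's identity, the coefficient of $\prod_kw_k^{n_k}$ is the partition function of a $\beta=2$ gas with $n_k$ particles on $\partial C_k$. Write $n_k=B_k+q_k$ and $\nu_q=\sum q_k\omega_k$. Write the counting measure on $\partial C_k$ as $n_k\omega_k+\xi_k$, and put $\xi=\sum\xi_k$. The factors involving only the $k$th circle give the circular unitary ensemble (CUE) of size $n_k$, multiplied by
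\[
r_k^{\,n_k+n_k(n_k-1)-2B_kn_k}=r_k^{\,q_k^2-B_k^2}.
\]
For the other factors use $\log|x-c_l|=\int\log|x-y|\dd\omega_l(y)$, valid outside $C_l$. As $\mathcal I(\omega_k)=-\log r_k$ and $\mathcal I(\omega_k,\xi_k)=0$, the coefficient equals
\begin{equation}\label{coef}
e^{\mathcal I(\sum_kB_k\omega_k)}\mean{\exp\Big(-\mathcal I(\nu_q)-2\mathcal I(\nu_q,\xi)-\sum_{k\neq l}\mathcal I(\xi_k,\xi_l)\Big)},
\end{equation}
the average being over $n$ independent CUEs.

Let $\eta$ list the real and imaginary parts of $j^{-1/2}\int e^{\ii j\theta}\dd\xi_k$ for $j\geq1$ and $1\leq k\leq n$, where $\theta$ is the angle on $\partial C_k$. Then
\[
\mathcal I(\nu_q,\xi)=\ell_q\cdot\eta,\qquad\sum_{k\neq l}\mathcal I(\xi_k,\xi_l)=\eta\cdot A\eta.
\]
The entries of $\ell_q$ and of the symmetric matrix $A$ decay exponentially, because the logarithmic kernel is analytic on disjoint circles. A vector $\eta\in\ell^2$ describes a distribution that is neutral on each circle and has energy $\eta\cdot(1+A)\eta$. This energy is positive unless $\eta=0$. Lemma \ref{LA} now shows that, as $M\to\infty$ with $q$ fixed, the average in \eqref{coef} tends to
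\[
\det(1+A)^{-1/2}\exp\Big(-\min_{\eta\in\ell^2}\big[\mathcal I(\nu_q)+2\ell_q\cdot\eta+\eta\cdot(1+A)\eta\big]\Big)=\det(1+A)^{-1/2}e^{-E_C(q)}.
\]

If a polynomial $f$ has no zeros in a product of right half-planes, then $\Re(\partial_wf/f)\geq0$ there for each variable $w$. Hence $f+z\partial_wf\neq0$ when also $\Re z>0$. By Hurwitz's theorem, each of $\partial_wf$ and $f|_{w=0}$ is zero-free or identically zero. These rules apply to
\[
\prod_{j=1}^m\Big(1+\frac{z_j}M\partial_{w_{k(j)}}\Big)\prod_{k=1}^n\frac{\partial_{w_k}^M}{M!}\,Q(w)\Big|_{w=0}.
\]
With $s_k=m_k/2+q_k(\sigma)$, the coefficient of $\prod_{\sigma_j=1}z_j$ in this polynomial is the coefficient of $\prod w_k^{M+s_k}$ in $Q$, multiplied by $\prod_k(M+s_k)!/(M!\,M^{s_k})$. It vanishes unless $\sum\sigma_j=0$, and the multiplier tends to one. After normalisation the polynomial therefore converges to \eqref{P} with $E=E_C$.
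\end{proof}

The second lemma produces a dielectric constant $\varepsilon$ by filling $\Omega$ with small uncharged conductors. It uses the coated disc construction of Hashin and Shtrikman \cite{HS62}.

\begin{lemma}\label{Lhom}
If the conductors are discs and $\varepsilon>1$, then $E_C/\varepsilon$ is a limit of restrictions of forms $E_{C'}$, where each $C'$ consists of discs.
\end{lemma}
\begin{proof}
After a M\"obius transformation $\Omega$ is bounded. Given $\delta>0$, choose finitely many disjoint closed discs $B\subset\Omega$ of radius at most $\delta$, leaving an area at most $\delta$ uncovered. Inside each $B$ place a concentric disc, its core, with radius smaller by the factor $s$, where $(1+s^2)/(1-s^2)=\varepsilon$. Let $C'$ consist of $C$ and the cores.

The restriction of $E_{C'}$ to uncharged cores is dual, in the sense of \eqref{DE}, to the form
\[
D^\delta(t)=\min_v\frac1{2\pi}\int_\Omega|\nabla v|^2,
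\]
where $v$ has the same boundary values as $u=u_t$ and is constant on each core. It suffices to show that $D^\delta(t)\to\varepsilon D_C(t)$.

In each annulus between $\partial B$ and the core, replace $u$ by the harmonic function that agrees with $u$ on $\partial B$ and equals the central value of $u$ on the core. This multiplies the energy of the $j$th Fourier mode by $(1+s^{2j})/(1-s^{2j})\leq\varepsilon$. Thus $D^\delta\leq\varepsilon D_C$.

For the lower bound, write $\nabla u=\nabla^\perp\tilde u$ in $B$, with $\tilde u$ harmonic. Let $\tilde u_B$ be harmonic in the annulus, equal to $\tilde u$ on $\partial B$, and have zero normal derivative on the inner circle. Extend it harmonically into the core. Let $\phi\in H_0^1(\Omega)$ equal $\tilde u_B-\tilde u$ in each $B$ and zero elsewhere, and put $J=\nabla u+\nabla^\perp\phi$.

The energy of the $j$th mode of $\tilde u_B$ in the annulus is that of $\tilde u$ in $B$ times $(1-s^{2j})/(1+s^{2j})$. This factor is $1/\varepsilon$ for $j=1$ and is always at most one. Since $u$ is smooth on $\overline\Omega$, the modes with $j\geq2$ have total energy ${\rm O}(\delta^2)$. Hence
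\[
\frac1{2\pi}\int_{\Omega\setminus\text{cores}}|J|^2\leq D_C(t)/\varepsilon+{\rm O}(\delta).
\]
For any admissible $v$ we have $\int\nabla v\cdot J=\int\nabla v\cdot\nabla u=2\pi D_C(t)$, and $\nabla v=0$ on the cores. The Cauchy--Schwarz inequality gives $D_C(t)^2\leq D^\delta(t)\,(D_C(t)/\varepsilon+{\rm O}(\delta))$, as required.
\end{proof}

\subsection{Negative correlations}
We use a standard observation \cite{BBL09}. Suppose that $\sum_\sigma W(\sigma)\prod_{\sigma_j=1}z_j$, with $W\geq0$, is non-zero when all $\Im z_j>0$. Then distinct spins have non-positive covariance under the weights $W(\sigma)e^{h\cdot\sigma}$, for every real field $h$. To see this, fix all but two variables at positive values. The resulting polynomial $a+bz+cz'+dzz'$ is again zero-free, by Hurwitz's theorem. Its zeros satisfy $|b+dz'|^2\Im z=(ad-bc)\Im z'$, and this forces $ad\leq bc$.

For distinct $y_1,\dots,y_n>0$ and $h\in\R^n$, define
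\begin{equation}\label{Z}
Z_y(h)=\sum_{\sigma\in\{\pm1\}^n}\exp\Big(-\frac\beta2\sum_{i<j}\sigma_i\sigma_jG(y_i,y_j)+h\cdot\sigma\Big),\qquad G(y,y')=\log\Big|\frac{y+y'}{y-y'}\Big|.
\end{equation}
Write $\mean{\cdot}_{y,h}$ for the corresponding average, and omit $h$ when it is zero. Up to a factor independent of $\sigma$, the summand is $e^{h\cdot\sigma}\prod_{i<j}|\sigma_iy_i-\sigma_jy_j|^\beta$. So for even $w$, the average $\mean{\cdot}_y$ describes the signs of the eigenvalues, given that their absolute values are the $y_i$.

\begin{proposition}\label{Pneg}
For $0<\beta\leq1$, $i\neq j$ and all $h\in\R^n$, we have $\partial_{h_i}\partial_{h_j}\log Z_y(h)\leq0$.
\end{proposition}
\begin{proof}
Take as conductors the closed left half-plane $C_0$ and the discs of radius $r$ about the $y_i$. By the method of images and \eqref{small}, as $r\to0$,
\[
E_C(q)=\sum_{i\geq1}q_i^2\log\frac{2y_i}r+2\sum_{1\leq i<j}q_iq_jG(y_i,y_j)+{\rm o}(1).
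\]
Attach one spin $\sigma_i$ to each small disc and $m_0$ spins to $C_0$, with $m_0+n$ even. Apply Proposition \ref{PLY} with $\varepsilon=1/\beta$, in its upper half-plane form, and set $z_j=1$ for the spins on $C_0$. As $r\to0$, the normalised coefficients tend to the weights in \eqref{Z} with $h=0$, multiplied by $\binom{m_0}{(m_0-\sum\sigma_i)/2}$. The ratios of these binomial coefficients tend to one as $m_0\to\infty$. So the generating polynomial of \eqref{Z} is zero-free on the product of upper half-planes, and the observation above applies.
\end{proof}

At the soft edge we will need a second consequence of the same observation. Let $\mathcal N(J)$ be the number of eigenvalues in a bounded interval $J$.

\begin{lemma}\label{Lcount}
For $0<\beta\leq2$ and $w(x)=e^{-x^2}$, the mean of $\mathcal N(J)$ is non-decreasing in $N$, and $\operatorname{Var}\mathcal N(J)\leq\mean{\mathcal N(J)}$.
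\end{lemma}
\begin{proof}
Take distinct real sites $x_1,\dots,x_n$ with positive weights $w_i$, and give each $N$-element subset $S$ the weight $\prod_{i\in S}w_i\prod_{i<j\in S}|x_i-x_j|^\beta$. With $\sigma_i=1$ exactly when $i\in S$, this is $\prod_{i<j}|x_i-x_j|^{\beta\sigma_i\sigma_j/4}$ in an external field.

If $n=2N$, apply Proposition \ref{PLY} with $\varepsilon=2/\beta$ to small discs about the sites. By \eqref{small}, the events $i\in S$ are pairwise non-positively correlated. Other values of $N$ reduce to this one by adding $|2N-n|$ sites and freezing their spins with an infinite field, which only alters the field at the original sites. The variance bound for the discrete ensemble follows.

Next, put $N+1$ particles on the sites $x_1,\dots,x_n,R$. The probability that $x_i$ is occupied, given that $R$ is occupied, is at most the same probability given that $R$ is empty. As $R\to\infty$, this says that occupation probabilities with $N$ particles are at most those with $N+1$ particles. Both claims pass to \eqref{pdf} by Riemann sums.
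\end{proof}

\subsection{Alternating correlations}
For $\beta\geq1$ the signs are represented in a dual way, as jumps of the potential between neighbouring conductors. The dielectric constant is now $\beta$ instead of $1/\beta$.

\begin{proposition}\label{Palt}
Let $\beta\geq1$ and $0<y_1<\dots<y_n$. Then for every $S\subset\{1,\dots,n\}$,
\begin{equation}\label{alt}
\mean{\prod_{k\in S}(-1)^{k-1}\sigma_k}_y\geq0.
\end{equation}
\end{proposition}
\begin{proof}
For small $\delta>0$, remove the gaps $(y_k-\delta,y_k+\delta)$ from $[0,\infty]$. Call the remaining intervals $K_0,\dots,K_n$, in increasing order, and take as conductors the segments $C_k=\{y^2:y\in K_k\}$.

We first compute $D_C$. By symmetry and the conformal map $y\mapsto y^2$, the quantity $2\pi D_C(t)$ is the least Dirichlet integral over the upper half-plane of a function equal to $t_k$ on $\pm K_k$. The harmonic extension of a boundary function $f$ has Dirichlet integral $\mathcal I(f')/\pi$. Here $f'$ is supported on the gaps and their mirror images, with total charge $J_k:=t_k-t_{k-1}$ near $y_k$ and $-J_k$ near $-y_k$. Each gap has capacity $\delta/2$, so \eqref{small} gives
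\begin{equation}\label{slit}
\pi^2D_C(t)=\sum_kJ_k^2\log\frac{4y_k}\delta+2\sum_{k<l}J_kJ_lG(y_k,y_l)+{\rm o}(|J|^2),\qquad\delta\to0.
\end{equation}

For fixed $\delta$, let $\psi_0$ be uniform on $[0,2\pi)$. Independently, let the differences $\psi_k-\psi_0$ have the Gaussian density proportional to $e^{-\beta D_C(\psi)}$. For an integer vector $p$, the average of $e^{\ii p\cdot\psi}$ is $e^{-E_C(p/2)/\beta}$ if $\sum p_k=0$, and is zero otherwise. Thus the polynomial \eqref{P} with $E=E_C/\beta$ is
\[
P(z)=\mean{\prod_{j=1}^m\big(z_je^{\ii\psi_{k(j)}}+e^{-\ii\psi_{k(j)}}\big)}.
\]
Put $z_j=e^{-2\ii\alpha_j}$. By Proposition \ref{PLY}, the real function $\langle\prod_j\cos(\psi_{k(j)}-\alpha_j)\rangle$ has no zero with all $|\alpha_j|<\pi/4$. It is positive at $\alpha=0$, and so is non-negative when each $\alpha_j=\pm\pi/4$. Shifting all $\psi_k$ by $\pi/4$, we conclude that every monomial in the $\cos\psi_k$ and $\sin\psi_k$ has a non-negative average. (For odd degree the average is zero.)

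Set $s_k=\cos\psi_k$ for $k$ even and $s_k=\sin\psi_k$ for $k$ odd. Consider the monomial
\[
\prod_{k\in S}s_{k-1}s_k\,\prod_{k=0}^ns_k^{2M}.
\]
Modulo $2\pi$, the vector $\psi$ has a continuous density, namely a periodised Gaussian. As $M\to\infty$ the normalised second product pins $\psi_k$ to $k\pi/2+\pi\mathbb Z$. At such points the jumps $J_k=\psi_k-\psi_{k-1}$ satisfy $s_{k-1}s_k=(-1)^{k-1}\sin J_k$. Therefore
\[
\sum_{J\in(\pi/2+\pi\mathbb Z)^n}e^{-\beta D_C(\psi)}\prod_{k\in S}(-1)^{k-1}\sin J_k\geq0.
\]
Multiply by $\prod_k(4y_k/\delta)^{\beta/4}$ and let $\delta\to0$. By \eqref{slit} and dominated convergence, only the terms $J_k=\pi\sigma_k/2$ with $\sigma_k=\pm1$ survive. Their limiting weights are those of \eqref{Z} with $h=0$, which proves \eqref{alt}.
\end{proof}

\begin{remark}
At $\beta=1$ both propositions apply, and they give $\mean{\sigma_i\sigma_j}_y=0$ whenever $j-i$ is even and non-zero. For $n=3$ this can be checked directly from $\tanh(G(y_i,y_j)/2)=y_i/y_j$, $i<j$.
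\end{remark}

\section{The Density for Finite $N$}\label{s3}

\subsection{Unimodality for $\beta\leq1$}
We compare the density at two points by reflecting in their midpoint, in the spirit of the inequality of Messager and Miracle-Sol\'e for Ising ferromagnets \cite{MM77}. In an antiferromagnet a positive field need not make each magnetisation positive. The next lemma shows that a linear field does so.

\begin{lemma}\label{Llin}
Let $0<\beta\leq1$, $c\geq0$ and $g\in[0,\infty)^n$. Then $Z_y(cy+g)\geq Z_y(cy-g)$. In particular, $\mean{\sigma_i}_{y,cy}\geq0$ for all $i$.
\end{lemma}
\begin{proof}
For $c=0$ there is equality by the symmetry $\sigma\mapsto-\sigma$, so let $c>0$. Adjoin sites $R_1,\dots,R_M$. Let $\Phi(g,u)$ be the logarithm of the partition function with field $g$ on the original sites and a common field $u$ on the new ones. By Proposition \ref{Pneg}, $\Phi(g,u)-\Phi(-g,u)$ is non-increasing in $u$. It vanishes at $u=0$, and so is non-negative as $u\to-\infty$.

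In that limit the new spins are frozen to $-1$. We obtain $Z_y(h+g)\geq Z_y(h-g)$ with $h_i=\frac\beta2\sum_lG(y_i,R_l)$. Let all $R_l$ tend to $R=\beta M/c$, and then let $M\to\infty$. Since $G(y,R)=2y/R+{\rm O}(R^{-3})$, we have $h\to cy$. The last assertion follows by differentiating at $g=0$.
\end{proof}

\begin{proposition}\label{Prefl}
Let $0<\beta\leq1$, and let $w$ be a weight with finite moments. Suppose that $x_0\in\R$ and $c\geq0$ satisfy
\begin{equation}\label{hyp}
w(x_0-y)\leq e^{2cy}w(x_0+y)\quad\text{for all }y>0.
\end{equation}
Then for all $n$ and all $s>0$,
\begin{equation}\label{refl}
I_{\beta,n}(x_0+s)\leq e^{2cs}I_{\beta,n}(x_0-s).
\end{equation}
\end{proposition}
\begin{proof}
Write $x_l=x_0-\sigma_ly_l$ with $y_l>0$ for $1\leq l\leq n$. Write the argument of $I_{\beta,n}$ as $x_0-\sigma_0y_0$ with $y_0=s$. Then
\[
e^{cs}I_{\beta,n}(x_0-s)-e^{-cs}I_{\beta,n}(x_0+s)
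\]
is the integral of $\mean{\sigma_0}_{y,h}$ against a positive measure in $y_1,\dots,y_n$, where
\[
h_0=cy_0,\qquad h_l=\frac12\log\frac{w(x_0-y_l)}{w(x_0+y_l)}\leq cy_l.
\]
The value $h_l=-\infty$ is understood as a limit, and points with $w(x_0+y_l)=0$ do not contribute. By Proposition \ref{Pneg}, lowering the field at the other sites can only raise the mean of $\sigma_0$. Thus $\mean{\sigma_0}_{y,h}\geq\mean{\sigma_0}_{y,cy}\geq0$, by Lemma \ref{Llin}.
\end{proof}

\begin{theorem}\label{Tuni}
Let $w=e^{-V}$, where $V$ is even, continuous and non-constant, and $V'$ is non-negative and concave on $(0,\infty)$. Then for $0<\beta\leq1$ and every $N$, the density $\rho_{\beta,N}(x)$ is non-increasing in $|x|$. For the Gaussian weight it is strictly decreasing in $|x|$.
\end{theorem}
\begin{proof}
The hypotheses make $V'$ non-decreasing on $(0,\infty)$, so all moments of $w$ are finite. Fix $x_0>0$. The derivative of $V(x_0+y)-V(x_0-y)$ in $y$ is $V'(x_0+y)+V'(x_0-y)$. For $y<x_0$ this is at most $2V'(x_0)$, by concavity. For $y>x_0$ it equals
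\[
V'(y+x_0)-V'(y-x_0)\leq V'(2x_0)-V'(0^+)\leq2V'(x_0).
\]
So \eqref{hyp} holds with $c=V'(x_0)$. By \eqref{dens} and \eqref{refl},
\[
\log\frac{\rho_{\beta,N}(x_0+s)}{\rho_{\beta,N}(x_0-s)}\leq2V'(x_0)s-V(x_0+s)+V(x_0-s).
\]
The right-hand side is ${\rm o}(s)$, uniformly for $x_0$ in compact subsets of $(0,\infty)$. Sum over a subdivision of $[x,x']\subset(0,\infty)$ into intervals of length $2s$, and let $s\to0$. This gives $\rho_{\beta,N}(x')\leq\rho_{\beta,N}(x)$. The density is even and continuous, so the first assertion follows.

In the Gaussian case, translating the integration variables in \eqref{dens} shows that
\begin{equation}\label{shift}
\rho_{\beta,N}(x)\propto e^{-x^2}\int_{\R^{N-1}}\prod_l|u_l|^\beta e^{-(u_l+x)^2}\prod_{j<k}|u_k-u_j|^\beta\dd u.
\end{equation}
This is an entire function of $x$, so it is not constant on any interval.
\end{proof}

\begin{remark}
\begin{enumerate}
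\item The theorem covers $V(x)=|x|^p$ for $1\leq p\leq2$. It cannot hold for $p>2$, since the limiting density, proportional to $\int_{|x|}^1t^{p-1}(t^2-x^2)^{-1/2}\dd t$ after scaling, then has a strict local minimum at the origin.
\item For the Laguerre weight $x^ae^{-x}$ with $a\geq0$, condition \eqref{hyp} holds for $x_0>a$ with $c=1-a/x_0$. The same proof shows that for $\beta\leq1$ the density is non-increasing on $(a,\infty)$. For the Jacobi weight $x^a(1-x)^b$ with $a=b=0$, the choice $c=0$ shows that it is non-increasing on $(0,\frac12)$, and hence non-decreasing on $(\frac12,1)$.
\end{enumerate}
\end{remark}

\subsection{The centre of the spectrum for $\beta\geq1$}
In the Gaussian case the curvature at the origin is governed by the correlation between the signs of a very small and a very large eigenvalue. For $0<y_1<\dots<y_n$, put $p_{\pm1}=\sum_l(\sigma_ly_l)^{\pm1}$ and
\[
T(y)=\beta\mean{p_1p_{-1}}_y-1.
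\]

\begin{lemma}\label{LT}
For $\beta\geq1$ we have $(-1)^{n+1}T\geq0$, and for $\beta\leq1$ we have $T\leq0$. For every $\beta>0$, $T(\delta^{-1},\dots,\delta^{-n})\to-(1-\beta)^n$ as $\delta\to0$.
\end{lemma}
\begin{proof}
Adjoin the sites $y_0=\delta$ and $y_{n+1}=1/\delta$. For $y<y'$ we have $G(y,y')=2\operatorname{artanh}(y/y')$. So the weight in \eqref{Z} acquires the factor
\[
\exp\big(-\beta\delta\,\sigma_0p_{-1}-\beta\delta\,\sigma_{n+1}p_1-\beta\delta^2\sigma_0\sigma_{n+1}+{\rm O}(\delta^3)\big),
\]
and therefore $\mean{\sigma_0\sigma_{n+1}}=\beta\delta^2T(y)+{\rm O}(\delta^3)$. The two inequalities follow from Propositions \ref{Palt} and \ref{Pneg} respectively.

Now take $y_k=\delta^{-k}$ for $1\leq k\leq n$. The weight in \eqref{Z} is proportional to $\prod_{i<j}(1+t_{ij}\sigma_i\sigma_j)$, where $t_{ij}=-\tanh(\beta G(y_i,y_j)/2)\sim-\beta\delta^{j-i}$. When the product is expanded, the leading terms of $\mean{\sigma_i\sigma_j}_y$ come from increasing paths from $i$ to $j$. Hence $\delta^{i-j}\mean{\sigma_i\sigma_j}_y\to-\beta(1-\beta)^{j-i-1}$, and
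\[
T\to\beta n-1-\beta^2\sum_{d=1}^{n-1}(n-d)(1-\beta)^{d-1}=-(1-\beta)^n.\qedhere
\]
\end{proof}

\begin{theorem}\label{Tcentre}
For the Gaussian weight, every $\beta>1$ and every $N$,
\[
(-1)^N\rho_{\beta,N}''(0)>0.
\]
For $\beta=1$ and $N$ even, $\rho_{1,N}''(0)=0$. In particular, \eqref{main1} holds for each even $N$.
\end{theorem}
\begin{proof}
Differentiate \eqref{shift} and undo the translation to obtain
\[
\rho_{\beta,N}'(x)=-\frac{2NC_{N-1}}{C_N}e^{-x^2}\mean{\Big(x+\sum_{l=1}^{N-1}x_l\Big)\prod_{l=1}^{N-1}|x-x_l|^\beta}.
\]
For $\beta\geq1$ we may differentiate again under the average. At $x=0$ this gives
\[
\rho_{\beta,N}''(0)=\frac{2NC_{N-1}}{C_N}\mean{\Big(\beta\sum_jx_j\sum_k\frac1{x_k}-1\Big)\prod_{l=1}^{N-1}|x_l|^\beta}.
\]
Conditioning on the $|x_l|$ turns the right-hand side into the integral of $T(y)$, with $n=N-1$, against a strictly positive density. For $\beta>1$, Lemma \ref{LT} shows that the continuous function $(-1)^NT$ is non-negative and not identically zero. For $\beta=1$ and $N$ even, it shows that $T$ vanishes identically.

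An even density with a strict local minimum at the origin is not unimodal. Together with Theorem \ref{Tuni}, this gives \eqref{main1}.
\end{proof}

\begin{remark}
For $N=2$ the formula reads $\rho_{\beta,2}''(0)=2(\beta-1)\rho_{\beta,2}(0)$. For odd $N\geq3$ our results give unimodality when $\beta\leq1$, but they do not locate the value of $\beta$ at which it is first lost.
\end{remark}

\section{The Soft Edge Scaled Density}\label{s4}
Ram\'irez, Rider and Vir\'ag \cite{RRV11} proved that under \eqref{scale}, any fixed number of the largest Gaussian eigenvalues converge jointly in law to the largest points of the Airy$_\beta$ process. These points tend to $-\infty$, and each has a density \cite{BKM24}. The function $\soft{\beta}$ is the sum of these densities, and statements about its monotonicity are understood up to null sets.

\subsection{Monotonicity for $\beta\leq2$}
\begin{theorem}\label{Tmono}
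For $0<\beta\leq2$, the density $\soft{\beta}$ is non-increasing on $\R$.
\end{theorem}
\begin{proof}
Let $J$ be a bounded interval, and let $J_N$ be its image under \eqref{scale}. The count $\mathcal N(J_N)$ converges in law. By Lemma \ref{Lcount} its variance is at most its mean, so tightness forces its second moment to stay bounded. Its mean therefore converges to $\int_J\soft{\beta}$.

Fix $t>0$ and put $N'=N+\lfloor tN^{1/3}\rfloor$. In the scaled coordinate belonging to $N'$, the interval $J_N$ converges to $J-t$. So with $N'$ eigenvalues the mean of $\mathcal N(J_N)$ converges to $\int_{J-t}\soft{\beta}$. Lemma \ref{Lcount} gives $\int_J\soft{\beta}\leq\int_{J-t}\soft{\beta}$ for all $J$ and all $t>0$.
\end{proof}

\subsection{Oscillation for $\beta>2$}
We use three known results. Let $e(t)$, $0\leq t\leq1$, be a standard Brownian excursion with total local times $l_y$. Put $X=\sqrt2\int_0^1e(t)\dd t$ and $Y=2^{-1/2}\int_0^\infty l_y^2\dd y$. First, Gorin and Shkolnikov \cite{GS18} proved that for $\tau>0$,
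\begin{equation}\label{GS}
\int_\R e^{\tau x}\soft{\beta}(x)\dd x=\frac{F_\beta(\tau^{3/2})}{2\sqrt\pi\,\tau^{3/2}},\qquad F_\beta(u):=\mean{e^{u(Y/\kappa-X)}},
\end{equation}
and that $X-Y$ is a centred Gaussian of variance $1/6$. Thus $F_2(u)=e^{u^2/12}$. Second, the tail of the excursion area \cite{JL07} is given by $\log\Pr(X>x)\sim-3x^2$. It follows that $F_\beta$ is entire, and that
\begin{equation}\label{Fbound}
|F_\beta(u)|\leq Ce^{C|u|^2},\qquad0<F_\beta(-v)\leq\mean{e^{vX}}=e^{v^2/12+{\rm o}(v^2)}\quad(v\to+\infty).
\end{equation}
Third, at $\beta=1$ we have (see e.g.~\cite{FFG06})
\begin{equation}\label{GOE}
\soft{1}(x)=\soft{2}(x)+\frac12\Ai(x)\Big(1-\int_x^\infty\Ai(t)\dd t\Big).
\end{equation}

We will show that the amplitude of the oscillations is measured by the positive function
\[
H_\beta(v):=e^{-v^2/12}F_\beta(-v),\qquad v>0.
\]

\begin{lemma}\label{LH}
For $\beta>2$, $H_\beta(v)\to\infty$ as $v\to\infty$.
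\end{lemma}
\begin{proof}
Apply to \eqref{GOE} the standard integrals $\int_\R e^{\tau x}\Ai(x)\dd x=e^{\tau^3/3}$ and
\[
\int_\R e^{\tau x}\Ai(x)\Ai(x+s)\dd x=\frac1{2\sqrt{\pi\tau}}\exp\Big(\frac{\tau^3}{12}-\frac{s\tau}2-\frac{s^2}{4\tau}\Big).
\]
This gives $F_1(u)=e^{u^2/12}+\frac{\sqrt\pi}2ue^{u^2/3}\erfc(-u/2)$ for $u>0$, and hence for all $u$. Consequently,
\[
H_1(v)=1-\frac{\sqrt\pi}2ve^{v^2/4}\erfc(v/2)\sim\frac2{v^2}.
\]
By H\"older's inequality, $\log H_\beta(v)$ is a convex function of $1/\kappa$. It vanishes at $\kappa=1$. For $\kappa>1$ this implies $H_\beta(v)\geq H_1(v)^{-(1-1/\kappa)}\to\infty$.
\end{proof}

\begin{theorem}\label{Tosc}
For $\beta>2$, there is no $R$ such that $\soft{\beta}$ is non-increasing on $(-\infty,-R]$. In particular, \eqref{main2} holds.
\end{theorem}
\begin{proof}
Write $\rho=\soft{\beta}$. We test the derivative of $\rho$ against $\Ai(bx)$, with $b$ just below $b_*:=4^{1/3}$. At $b=b_*$ this function has the frequency of the expected oscillation.

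For $0<b<b_*$ and $s>0$, we have the absolutely convergent representation
\[
e^{2sx}\Ai(bx)=\frac1{2\pi\ii b}\int_{\Re\tau=s}\exp\Big(\tau x-\frac{(\tau-2s)^3}{3b^3}\Big)\dd\tau.
\]
Formula \eqref{GS} extends to $\Re\tau>0$, so Fubini's theorem gives
\begin{equation}\label{test}
\int_\R\big(e^{2sx}\Ai(bx)\big)'\rho(x)\dd x=\frac1{2\pi\ii b}\int_{\Re\tau=s}\Psi(\tau)\dd\tau,
\end{equation}
where
\[
\Psi(\tau)=\frac{F_\beta(\tau^{3/2})}{2\sqrt{\pi\tau}}\exp\Big(-\frac{(\tau-2s)^3}{3b^3}\Big),\qquad|\arg\tau|<\pi.
\]

Consider the region $\{\Re\tau<s,\ 0<\arg\tau<2\pi/3\}$. On its vertical side $\Psi$ has Gaussian decay, since the left-hand side of \eqref{GS} is bounded there. On the ray $\tau=re^{2\pi\ii/3}$ we have $\tau^{3/2}=-r^{3/2}$ and $\tau^3=r^3$. Since $1/(3b^3)>1/12$, the second bound in \eqref{Fbound} shows that $\Psi$ decays rapidly on this ray too. So $\tau^2\Psi(\tau)$ is bounded on the boundary of the region, and it is ${\rm O}(e^{C|\tau|^3})$ inside. The region lies in a sector of opening $\pi/6$, so $\tau^2\Psi(\tau)$ is bounded throughout, by the Phragm\'en--Lindel\"of principle.

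We may therefore deform the contour in \eqref{test} to the rays $\arg\tau=\pm2\pi/3$. Letting $s\to0$ then gives
\begin{equation}\label{rot}
\lim_{s\to0}\int_\R\big(e^{2sx}\Ai(bx)\big)'\rho(x)\dd x=\frac{\sqrt3}{4\pi^{3/2}b}\int_0^\infty H_\beta(r^{3/2})\exp\Big(-\Big(\frac1{3b^3}-\frac1{12}\Big)r^3\Big)\frac{\mathrm dr}{\sqrt r},
\end{equation}
uniformly for $b$ in compact subsets of $(0,b_*)$.

For small $\delta>0$ define
\[
A_\delta(x)=\frac1\delta\int_{b_*-2\delta}^{b_*-\delta}\Ai(bx)\dd b,\qquad S(\delta)=\lim_{s\to0}\int_\R\big(e^{2sx}A_\delta(x)\big)'\rho(x)\dd x.
\]
Average \eqref{rot} over $b$ and rescale $r$ by $\delta^{-1/3}$. With constants $c,C>0$ independent of $\delta$, Lemma \ref{LH} and Fatou's lemma give
\begin{equation}\label{lower}
\delta^{1/6}S(\delta)\geq c\int_0^\infty H_\beta(\delta^{-1/2}r^{3/2})e^{-Cr^3}\frac{\mathrm dr}{\sqrt r}\longrightarrow\infty,\qquad\delta\to0.
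\end{equation}

Suppose now that $\rho$ is non-increasing on $(-\infty,-R]$. We may take $R\geq1$, and we let $\mu=-\mathrm d\rho$ be the corresponding positive measure on this half-line. For $L\geq R$, monotonicity and \eqref{GS} with $\tau=1/L$ give
\[
e^{-2}L\,\rho(-L)\leq\int_{-2L}^{-L}e^{x/L}\rho(x)\dd x\leq CL^{3/2}.
\]
Hence $\rho(-L)\leq C\sqrt L$ and $\mu([-2L,-L))\leq C\sqrt L$.

As $x\to-\infty$ we have $\Ai(x)={\rm O}(|x|^{-1/4})$ and $\int_{-\infty}^x\Ai(t)\dd t={\rm O}(|x|^{-3/4})$. Thus
\[
|A_\delta(x)|\leq C\min\big(|x|^{-1/4},\,\delta^{-1}|x|^{-7/4}\big),\qquad x\leq-1.
\]
The contribution of $[-R,\infty)$ to $S(\delta)$ is bounded uniformly in $\delta$. On the rest of the line, integrate by parts and split dyadically to obtain
\[
S(\delta)\leq C+\int|A_\delta|\dd\mu\leq C+C\sum_{j\geq0}\min\big(2^{j/4},\,\delta^{-1}2^{-5j/4}\big)\leq C\delta^{-1/6}.
\]
This contradicts \eqref{lower}.
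\end{proof}

\begin{remark}
At the threshold itself, $\frac{\mathrm d}{\mathrm dx}\soft{2}(x)=-\Ai(x)^2$. The density is monotone but has infinitely many stationary points. This parallels the vanishing of $\rho_{1,N}''(0)$ in Theorem \ref{Tcentre}.
\end{remark}

\appendix
\section{A Gaussian Limit for CUE Averages}\label{A}
Let $U_1,\dots,U_n$ be independent Haar unitary matrices. Let $\eta=(\eta_a)$ list the real and imaginary parts of $j^{-1/2}\Tr U_k^j$ for $j\geq1$ and $1\leq k\leq n$. We use two forms of the strong Szeg\H o theorem; see \cite{Jo88,DS94}. As the sizes tend to infinity, any finite number of the $\eta_a$ converge in law to independent centred Gaussians of variance $1/2$. Moreover, for all sizes and all finitely supported real vectors $s$,
\begin{equation}\label{subg}
\mean{e^{s\cdot\eta}}\leq e^{|s|^2/4},
\end{equation}
because the relevant Toeplitz determinants increase to their Szeg\H o limits.

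\begin{lemma}\label{LA}
Let $\ell$ be a real vector and $A$ a real symmetric matrix, both with absolutely summable entries. Suppose that $x\cdot(1+A)x>0$ for all non-zero square summable $x$. Then, as the sizes of the $U_k$ tend to infinity,
\[
\mean{e^{-2\ell\cdot\eta-\eta\cdot A\eta}}\to\det(1+A)^{-1/2}e^{\ell\cdot(1+A)^{-1}\ell}.
\]
\end{lemma}
\begin{proof}
The right-hand side is the corresponding Gaussian average. By \eqref{subg}, $\mean{\eta_a^2}\leq1/2$. So the exponent is approximated in $L^1$ by its finite truncations, uniformly in the sizes, and it converges in law. It remains to bound $\langle e^{-2p\ell\cdot\eta-p\eta\cdot A\eta}\rangle$ uniformly, for some $p>1$. By H\"older's inequality and \eqref{subg}, it is enough to treat the quadratic term.

As $A$ is compact, $1+A\geq\delta$ for some $\delta\in(0,1)$. Choose a finite coordinate projection $\Pi$ such that the diagonal matrix $\Lambda$ with $\Lambda_{aa}=\sum_b|(A-\Pi A\Pi)_{ab}|$ has trace at most $\delta/2$. Let $B$ be the sum of $\Lambda$ and the positive part of $-\Pi A\Pi$. Then $B$ is trace class, $0\leq B\leq1-\delta/2$, and $-\eta\cdot A\eta\leq\eta\cdot B\eta$.

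Let $B'$ be a truncation of $B$ to a finite set of coordinates containing those of $\Pi$, and let $g$ be a standard Gaussian vector. For $1<p<(1-\delta/2)^{-1}$, the bound \eqref{subg} gives
\[
\mean{e^{p\eta\cdot B'\eta}}=\mathbb E_g\mean{e^{(\sqrt{2pB'}g)\cdot\eta}}\leq\mathbb E_g\,e^{pg\cdot B'g/2}\leq\det(1-pB)^{-1/2}.
\]
Since $B$ is diagonal outside a finite block, monotone convergence removes the truncation.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKM24} J. Baslingker, M. Krishnapur and M. Madiman, \emph{Log-concavity in one-dimensional Coulomb gases and related ensembles}, arXiv:2412.15116.
\bibitem{BBL09} J. Borcea, P. Br\"and\'en and T. M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.
\bibitem{BL15} F. Bornemann and M. La Croix, \emph{The singular values of the GOE}, Random Matrices Theory Appl. \textbf{4} (2015).
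\bibitem{DF06} P. Desrosiers and P. J. Forrester, \emph{Hermite and Laguerre $\beta$-ensembles: asymptotic corrections to the eigenvalue density}, Nuclear Phys. B \textbf{743} (2006), 307--332.
\bibitem{DS94} P. Diaconis and M. Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. \textbf{31A} (1994), 49--62.
\bibitem{DE05} I. Dumitriu and A. Edelman, \emph{Eigenvalues of Hermite and Laguerre ensembles: large beta asymptotics}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{41} (2005), 1083--1099.
\bibitem{DN75} F. Dunlop and C. M. Newman, \emph{Multicomponent field theories and classical rotators}, Comm. Math. Phys. \textbf{44} (1975), 223--235.
\bibitem{EL15} A. Edelman and M. La Croix, \emph{The singular values of the GUE (less is more)}, Random Matrices Theory Appl. \textbf{4} (2015); arXiv:1410.7065.
\bibitem{Fo06} P. J. Forrester, \emph{Evenness symmetry and inter-relationships between gap probabilities in random matrix theory}, Forum Math. \textbf{18} (2006), 711--743.
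\bibitem{FFG06} P. J. Forrester, N. E. Frankel and T. M. Garoni, \emph{Asymptotic form of the density profile for Gaussian and Laguerre random matrix ensembles with orthogonal and symplectic symmetry}, J. Math. Phys. \textbf{47} (2006), 023301.
\bibitem{GS18} V. Gorin and M. Shkolnikov, \emph{Stochastic Airy semigroup through tridiagonal matrices}, Ann. Probab. \textbf{46} (2018), 2287--2344.
\bibitem{HS62} Z. Hashin and S. Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. \textbf{33} (1962), 3125--3131.
\bibitem{JL07} S. Janson and G. Louchard, \emph{Tail estimates for the Brownian excursion area and other Brownian areas}, Electron. J. Probab. \textbf{12} (2007), 1600--1632.
\bibitem{Jo88} K. Johansson, \emph{On Szeg\H o's asymptotic formula for Toeplitz determinants and generalizations}, Bull. Sci. Math. \textbf{112} (1988), 257--304.
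\bibitem{LS81} E. H. Lieb and A. D. Sokal, \emph{A general Lee--Yang theorem for one-component and multicomponent ferromagnets}, Comm. Math. Phys. \textbf{80} (1981), 153--179.
\bibitem{MM77} A. Messager and S. Miracle-Sol\'e, \emph{Correlation functions and boundary conditions in the Ising ferromagnet}, J. Stat. Phys. \textbf{17} (1977), 245--262.
\bibitem{NW19} C. M. Newman and W. Wu, \emph{Lee--Yang property and Gaussian multiplicative chaos}, Comm. Math. Phys. \textbf{369} (2019); arXiv:1708.08820.
\bibitem{RF21} A. A. Rahman and P. J. Forrester, \emph{Linear differential equations for the resolvents of the classical matrix ensembles}, Random Matrices Theory Appl. \textbf{10} (2021).
\bibitem{RRV11} J. A. Ram\'irez, B. Rider and B. Vir\'ag, \emph{Beta ensembles, stochastic Airy spectrum, and a diffusion}, J. Amer. Math. Soc. \textbf{24} (2011), 919--944.
\bibitem{Zh26} A. Zhang, \emph{Almost-optimal CLT for G$\beta$E via Lorentzian polynomials}, arXiv:2610.24211.
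\end{thebibliography}

\end{document}
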